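# A short proof of the convolution inequality for spaces of variable smoothness and integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Triebel–Lizorkin spaces of Diening, Hästö and Roudenko are built on a convolution inequality in $L^{p(\cdot)}(\ell^{q(\cdot)})$. We prove this inequality by a short pointwise argument, using only Hölder's inequality and the scalar maximal theorem. The argument needs no condition on $q$ at infinity and works for a log-log modulus of continuity, which is optimal. We deduce that the spaces are well defined and derive their molecular and atomic decompositions.

## 1. Introduction

The classical theory of the spaces $F^\alpha_{p,q}$ depends on the Fefferman–Stein vector-valued maximal inequality, which fails once $q$ varies from point to point. Diening, Hästö and Roudenko [DHR] found a substitute. For the kernels
$$\eta_{\nu,m}(x)=2^{\nu n}(1+2^\nu|x|)^{-m},\qquad m>n,$$
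they showed that $(f_\nu)\mapsto(\eta_{\nu,m}*f_\nu)$ is bounded on $L^{p(\cdot)}(\ell^{q(\cdot)})$ [DHR, Theorem 3.2]. This is the central theorem of their paper, and their theory of $F^{\alpha(\cdot)}_{p(\cdot),q(\cdot)}$ is derived from it.

Their proof expands the kernels into dyadic averages and applies a variable exponent Jensen inequality with an error term. It then invokes the Fefferman–Stein inequality in $L^{p(\cdot)}(\ell^{q^-})$, which is obtained by weighted extrapolation [CFMP]. This works when $(p/q)^-q^->1$, and a covering of $\mathbb R^n$, with a separate estimate for large cubes, removes that restriction. The later papers known to us, such as [CK, SZ], quote the result.

For constant $q$ there is an easier route. The case $q=\infty$ is the scalar maximal theorem, the case $q=1$ is its dual, and one interpolates. This idea goes back at least to Stein's inequality for conditional expectations [S2]; for convolutions see van Neerven, Veraar and Weis [NVW, Section 4].

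The purpose of this article is to show that for variable $q$ the interpolation can be replaced by the elementary bound
$$a^{\theta}b^{1-\theta'}\le t^{1+\theta-\theta'},\qquad t=a+b+(\nu+2)^{-2}.$$
Adding a small summable term before changing an exponent is a familiar device from the proofs of the maximal theorem [CFN, D]. Here we apply it to the normalized terms of a sequence. This has the following advantages.

- The proof uses no vector-valued maximal inequality, weights, dyadic cubes or coverings.
- The exponent $q$ may take the value $1$ and need not have a limit at infinity.
- Log-Hölder continuity of $q$ is relaxed to the optimal log-log condition.

Section 2 fixes notation and Section 3 states the results. Section 4 contains the entire proof of the main theorem. In Section 5 we derive the decomposition results of [DHR] from it, along the classical lines of Frazier and Jawerth [FJ1, FJ2] and Kempka [K]. One hypothesis of the molecular theorem needs a correction (Remark 3.8). Appendix A proves three standard lemmas used only in Section 5. We do not revisit the applications in [DHR], such as the trace theorem.

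## 2. Preliminaries

The letter $c$ denotes constants that may change between occurrences. We write $g^-$ and $g^+$ for the infimum and supremum of $g$, with a subscript if they are taken over a subset of $\mathbb R^n$. The Hardy–Littlewood maximal operator is $M$. For $m>n$ the kernel $\eta_{\nu,m}$ is radially decreasing and its integral is finite and independent of $\nu$. Hence [S1, Chapter III]
$$\eta_{\nu,m}*|f|\le c\,Mf. \tag{2.1}$$

### Spaces of variable integrability

For $0<p^-\le p^+<\infty$ put
$$\|f\|_{p(\cdot)}=\inf\Big\{\lambda>0:\int|f/\lambda|^{p(x)}\,dx\le1\Big\}.$$
If this number is positive and finite, then the integral equals $1$ at $\lambda=\|f\|_{p(\cdot)}$. If $p^->1$ and $p'=p/(p-1)$, then Hölder's inequality reads $\int|fg|\le2\|f\|_{p(\cdot)}\|g\|_{p'(\cdot)}$.

We write $g\in C^{\log}_{\rm loc}$ if
$$|g(x)-g(y)|\le \frac{c_g}{\log(e+1/|x-y|)}$$
for some $c_g>0$. Such a function is bounded. We write $g\in C^{\log}$ if, in addition, $|g(x)-g_\infty|\le c/\log(e+|x|)$ for some $g_\infty\in\mathbb R$. The one substantial result that we quote for the main theorem is scalar.

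**Maximal theorem** ([CFN, D]; see [DHHR, Theorem 4.3.8]). *If $p\in C^{\log}$ and $1<p^-\le p^+<\infty$, then $M$ is bounded on $L^{p(\cdot)}(\mathbb R^n)$.*

These hypotheses pass from $p$ to $p'$. For a sequence $(f_\nu)_{\nu\ge0}$ we abbreviate
$$\|f_\nu\|_{p,q}=\Big\|\Big(\sum_{\nu\ge0}|f_\nu(x)|^{q(x)}\Big)^{1/q(x)}\Big\|_{p(\cdot)} .$$
Shifting the index $\nu$, with missing terms set to zero, does not increase this quantity. Moreover $\|f_\nu\|_{p,q}^r=\||f_\nu|^r\|_{p/r,q/r}$ for $r>0$. Hence $\|\cdot\|_{p,q}^{r_0}$ is countably subadditive, where
$$r_0=\min\{1,p^-,q^-\}.$$

### Partitions

Let $\mathcal D_\nu$, $\nu\ge0$, be the family of dyadic cubes of side $2^{-\nu}$, which we call cubes of level $\nu$. The lower left corner of $Q$ is $x_Q$.

A pair $\varphi,\Phi\in\mathcal S$ is *admissible* if $\hat\varphi$ is supported in $\{\frac12\le|\xi|\le2\}$ and has no zeros in $\{\frac35\le|\xi|\le\frac53\}$, while $\hat\Phi$ is supported in $\{|\xi|\le2\}$ and has no zeros in $\{|\xi|\le\frac53\}$. Put $\varphi_0=\Phi$ and $\varphi_\nu=2^{\nu n}\varphi(2^\nu\cdot)$ for $\nu\ge1$. Further, put $\tilde\varphi_\nu(x)=\overline{\varphi_\nu(-x)}$ and $\varphi_Q=|Q|^{1/2}\varphi_\nu(\cdot-x_Q)$ for $Q\in\mathcal D_\nu$. The $\varphi$-transform of $f\in\mathcal S'$ is
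$$(S_\varphi f)_Q=\langle f,\varphi_Q\rangle=|Q|^{1/2}\,\tilde\varphi_\nu*f(x_Q).$$
By [FJ2, Section 12], there is an admissible pair $(\psi,\Psi)$ such that
$$\sum_{\nu\ge0}\overline{\hat\varphi_\nu}\,\hat\psi_\nu=1\qquad\text{and}\qquad f=\sum_Q(S_\varphi f)_Q\,\psi_Q\quad\text{in }\mathcal S'. \tag{2.2}$$

## 3. Statement of the main results

Our condition on $q$ is that, for some constant $A$ and all $x\ne y$,
$$\Big|\frac1{q(x)}-\frac1{q(y)}\Big|\le\frac{A}{\log\log(e^e+1/|x-y|)}. \tag{3.1}$$
It holds whenever $q\in C^{\log}_{\rm loc}$ and $q^->0$.

**Theorem 3.2** (Main theorem). *Let $p\in C^{\log}$ with $1<p^-\le p^+<\infty$, let $q\colon\mathbb R^n\to[1,\infty)$ satisfy (3.1), and let $m>n$. Then*
$$\|\eta_{\nu,m}*f_\nu\|_{p,q}\le c\,\|f_\nu\|_{p,q}$$
*for all sequences of locally integrable functions $f_\nu$.*

This contains [DHR, Theorem 3.2], where $q\in C^{\log}$ and $1<q^-\le q^+<\infty$. The remaining results hold under the following hypotheses, which are also weaker than those of [DHR].

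**Standing Assumptions.** The exponents $p,q$ are positive, bounded and bounded away from zero, $p\in C^{\log}$, and $q$ satisfies (3.1). The smoothness $\alpha\ge0$ belongs to $C^{\log}_{\rm loc}$, with constant $c_\alpha$.

The space $F=F^{\alpha(\cdot)}_{p(\cdot),q(\cdot)}\subset\mathcal S'$ and the sequence space $\mathbf f=f^{\alpha(\cdot)}_{p(\cdot),q(\cdot)}$ are defined by the finiteness of
$$\|f\|_F=\|2^{\nu\alpha}\varphi_\nu*f\|_{p,q},\qquad \|s\|_{\mathbf f}=\Big\|2^{\nu\alpha}\sum_{Q\in\mathcal D_\nu}|s_Q|\,|Q|^{-1/2}\chi_Q\Big\|_{p,q}.$$

**Theorem 3.3.** *All admissible pairs give the same space $F$, with equivalent quasi-norms. Moreover, $\|S_\varphi f\|_{\mathbf f}\le c\|f\|_F$.*

Put $J=n/\min\{1,p,q\}$ and $N=J-n-\alpha$. Note that $J^+=n/r_0$.

**Definition 3.4.** Fix $\varepsilon>0$, an integer $l>\alpha^+$ and a number $L>2J^++c_\alpha$. Functions $m_Q\in C^l$ form a *family of smooth molecules for $F$* if, for all $\mu\ge0$ and $Q\in\mathcal D_\mu$,

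- **(M1)** $\int x^\gamma m_Q\,dx=0$ when $\mu>0$ and $|\gamma|\le N_Q^-+\varepsilon$;
- **(M2)** $|\partial^\gamma m_Q(x)|\le2^{\mu|\gamma|}|Q|^{1/2}\eta_{\mu,L}(x-x_Q)$ when $|\gamma|\le l$.

**Theorem 3.5.** *If $\{m_Q\}$ is a family of smooth molecules for $F$ and $s\in\mathbf f$, then $f=\sum_Qs_Qm_Q$ converges in $\mathcal S'$ and $\|f\|_F\le c\|s\|_{\mathbf f}$.*

A constant multiple of $\{\psi_Q\}$ is such a family. So (2.2) and the last two theorems give:

**Corollary 3.6.** *We have $\|f\|_F\approx\|S_\varphi f\|_{\mathbf f}$.*

**Theorem 3.7.** *Let $k,l,L\in\mathbb N$. Every $f\in F$ can be written as $f=\sum_Qs_Qa_Q$ in $\mathcal S'$ with $\|s\|_{\mathbf f}\approx\|f\|_F$. Here the $a_Q$ are smooth, are supported in $3Q$, satisfy (M2), and have vanishing moments up to order $k$ when $|Q|<1$.*

**Remark 3.8.** Condition (M1) is that of [DHR], and the decay order proposed there is large enough for Definition 3.4. However, the arXiv version of [DHR] requires only $\lfloor\alpha_Q^-+1+\varepsilon\rfloor$ derivatives in (M2). This implies our condition when $\alpha$ is constant, but it is too weak in general.

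To see this, take $p=q=2$, $\varepsilon<1$ and $Q=[0,1)^n$. Let $\alpha\in C_0^\infty$ be non-negative, with $\alpha_Q^-=0$ and $\alpha=3$ on a ball $B\subset Q$. A small multiple of any $g\in C^1_0(B)$ is then a molecule for $Q$ in the weaker sense. The norm of $\varphi_\nu*g$ in $L^2(\mathbb R^n\setminus B)$ decays faster than any power of $2^{-\nu}$, so $g\in F$ forces $g\in W^{3,2}$. Thus Theorem 3.5 would fail for $g\in C_0^1(B)\setminus W^{3,2}$.

## 4. The multiplier theorem

*Proof of Theorem 3.2.* Fix $0<\varepsilon<m-n$ and put $k_\nu=\eta_{\nu,m-\varepsilon}$. With $\delta=|1/q(x)-1/q(y)|\le1$ we have
$$(\nu+2)^{2\delta}\,\eta_{\nu,m}(x-y)\le c\,k_\nu(x-y). \tag{4.1}$$
Indeed, if $|x-y|\le2^{-\nu/2}$, then $\delta\log(\nu+2)\le c$ by (3.1). Otherwise $(\nu+2)^2\le c\,2^{\varepsilon\nu/2}\le c(1+2^\nu|x-y|)^\varepsilon$.

We may assume that $f_\nu\ge0$, that $0<\|f_\nu\|_{p,q}<\infty$ and, by monotone convergence, that only finitely many $f_\nu$ are non-zero. Set
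$$h_\nu=\eta_{\nu,m}*f_\nu,\qquad U=\Big(\sum_\nu f_\nu^q\Big)^{1/q},\qquad H=\Big(\sum_\nu h_\nu^q\Big)^{1/q}.$$
Since $h_\nu\le c\,MU$ and the sum is finite, $H\in L^{p(\cdot)}$. Let $a_\nu=(f_\nu/U)^q$ and $b_\nu=(h_\nu/H)^q$, with $0/0=0$. Then $\sum a_\nu\le1$ and $\sum b_\nu\le1$, and almost everywhere
$$H(x)=\sum_\nu h_\nu(x)\,b_\nu(x)^{1-\frac1{q(x)}}=\sum_\nu\int\eta_{\nu,m}(x-y)\,U(y)\,a_\nu(y)^{\frac1{q(y)}}\,b_\nu(x)^{1-\frac1{q(x)}}\,dy .$$
The number $t=a_\nu(y)+b_\nu(x)+(\nu+2)^{-2}$ lies between $(\nu+2)^{-2}$ and $(\nu+2)^2$. Therefore
$$a_\nu(y)^{\frac1{q(y)}}\,b_\nu(x)^{1-\frac1{q(x)}}\le t^{1+\frac1{q(y)}-\frac1{q(x)}}\le(\nu+2)^{2\delta}\,t .$$
Inserting this and using (4.1) and (2.1), we obtain
$$H\le c\sum_\nu k_\nu*(a_\nu U)+c\sum_\nu\big(b_\nu+(\nu+2)^{-2}\big)\,k_\nu*U\le c\sum_\nu k_\nu*(a_\nu U)+c\,MU .$$
Multiply by a function $G\ge0$ and integrate. Since $k_\nu$ is even,
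$$\int HG\le c\int U\sum_\nu a_\nu\,(k_\nu*G)+c\int G\,MU\le c\int\big(U\,MG+G\,MU\big). \tag{4.2}$$
For $G=(H/\|H\|_{p(\cdot)})^{p-1}$ we have $\|G\|_{p'(\cdot)}=1$ and $\int HG=\|H\|_{p(\cdot)}$. Hölder's inequality and the maximal theorem for $p$ and $p'$ now give $\|H\|_{p(\cdot)}\le c\|U\|_{p(\cdot)}$. ∎

**Remark 4.3.** Inequality (4.2) does not involve $p$. So the theorem holds with $L^{p(\cdot)}$ replaced by any Banach function space $X$ such that $M$ is bounded on $X$ and on its associate space. For constant $q>1$ this is known; see the discussion in [SIN].

**Remark 4.4.** The modulus in (3.1) is optimal. Let $\omega\le\frac14$ be an increasing, subadditive modulus of continuity such that $\omega(2^{-i})\log i$ is unbounded. Choose cubes $K_i\in\mathcal D_0$, $i\ge1$, at mutual distance at least $1$. Cut $K_i$ into $2^i$ equal parallel slabs, and let $E_i$ be the union of every second slab. The function
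$$\frac1{q(x)}=\frac12+\omega\Big(\operatorname{dist}\Big(x,\bigcup_iE_i\Big)\Big)$$
has modulus of continuity $\omega$.

Take $f_\nu=\chi_{E_i}$ for $\nu<i$ and $f_\nu=0$ otherwise. Then $\|f_\nu\|_{2,q}\le i^{1/2}$. For $\nu<i$, the set $E_i$ fills half of every subcube of $K_i$ of level $\nu$, so $\eta_{\nu,m}*f_\nu\ge c$ on $K_i$. On a quarter of $K_i$ the distance above is at least $2^{-i-2}$. Hence $\|\eta_{\nu,m}*f_\nu\|_{2,q}\ge c\,i^{1/2+\omega(2^{-i})/4}$, and the inequality of Theorem 3.2 fails.

## 5. Proofs of the decomposition results

For $0<r<r_0$ and $m>n$, Theorem 3.2 applied to $p/r$ and $q/r$ gives
$$\big\|(\eta_{\nu,m}*|f_\nu|^r)^{1/r}\big\|_{p,q}\le c\,\|f_\nu\|_{p,q}. \tag{5.1}$$
Fix $a>J^++c_\alpha$. The Peetre maximal function of $g$ at level $\nu$ is
$$g^*_\nu(x)=\sup_y|g(y)|\,(1+2^\nu|x-y|)^{-a}.$$

**Lemma 5.2.** *For any admissible pairs $(\varphi,\Phi)$ and $(\theta,\Theta)$ and any $f\in\mathcal S'$,*
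$$\|2^{\nu\alpha}(\theta_\nu*f)^*_\nu\|_{p,q}\le c\,\|2^{\nu\alpha}\varphi_\nu*f\|_{p,q}.$$

*Proof.* Choose $r<r_0$ with $(a-c_\alpha)r>n$. By Lemmas A.2 and A.1,
$$2^{\nu\alpha}(\varphi_\nu*f)^*_\nu\le c\,\big(\eta_{\nu,(a-c_\alpha)r}*|2^{\nu\alpha}\varphi_\nu*f|^r\big)^{1/r}.$$
So (5.1) settles the case of equal pairs. In general, the complex conjugate of the first identity in (2.2) and the support conditions give
$$\theta_\nu*f=\sum_{|\mu-\nu|\le1}(\theta_\nu*\tilde\psi_\mu)*(\varphi_\mu*f).$$
Here $|\theta_\nu*\tilde\psi_\mu|\le c\,\eta_{\nu,a+n+1}$, so $(\theta_\nu*f)^*_\nu\le c\sum_{|\mu-\nu|\le1}(\varphi_\mu*f)^*_\mu$. Since $\alpha$ is bounded, the claim follows. ∎

*Proof of Theorem 3.3.* The first assertion follows from Lemma 5.2, because $|g|\le g^*_\nu$. For the second, note that $|Q|^{-1/2}|(S_\varphi f)_Q|\le c\,(\tilde\varphi_\nu*f)^*_\nu$ on $Q\in\mathcal D_\nu$, and apply the lemma with $\theta_\nu=\tilde\varphi_\nu$. ∎

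For molecules we need a discrete form of (5.1). Its second part handles the local moment condition.

**Lemma 5.3.** *Let $R>J^+$, $t_Q\ge0$ and $y_Q\in\overline Q$. Put $T_\nu=\sum_{Q\in\mathcal D_\nu}t_Q\chi_Q$ and $w_{\nu,Q}(x)=(1+2^\nu|x-x_Q|)^{-R}$. Then, with constants independent of $j\ge0$,*

(a) $\displaystyle\Big\|\sum_{Q\in\mathcal D_{\nu+j}}t_Qw_{\nu,Q}\Big\|_{p,q}\le c\,2^{jn/r}\|T_\nu\|_{p,q}$ *whenever $n/R<r<r_0$;*

(b) $\displaystyle\Big\|\sum_{Q\in\mathcal D_{\nu+j}}2^{-jJ(y_Q)}t_Qw_{\nu,Q}\Big\|_{p,q}\le c\,2^{3\delta j}\|T_\nu\|_{p,q}$ *whenever $\delta>0$.*

*Proof.* The $r$-th power of the sum in (a) is at most
$$\sum_{Q\in\mathcal D_{\nu+j}}t_Q^rw_{\nu,Q}^r\le c\,2^{jn}\,\eta_{\nu,Rr}*T_{\nu+j}^r .$$
So (a) follows from (5.1).

For (b), note that $J$ is bounded and uniformly continuous. Choose $\kappa$ such that $J$ oscillates by at most $\delta$ on each cube of level $\kappa$. By (a) we may assume $j>\kappa$. Group the cubes $K\in\mathcal D_\kappa$ according to the value of $\lfloor J_K^+/\delta\rfloor$. This splits $\mathbb R^n$ into finitely many sets $\Omega$, on each of which $\lambda-2\delta\le J\le\lambda$, where $\lambda=J^+_\Omega$. It suffices to treat one $\Omega$, with $t_Q=0$ unless $Q\subset\Omega$.

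For $P\in\mathcal D_{\nu+\kappa}$, let $v_P$ be the sum of $t_Q$ over the cubes $Q\in\mathcal D_{\nu+j}$ contained in $P$. Put $V_\nu=\sum_{P\in\mathcal D_{\nu+\kappa}}v_P\chi_P$. For these cubes $w_{\nu,Q}\approx w_{\nu,P}$. Hence (a), with $\kappa$ in place of $j$, bounds the left side of (b) by $c\,2^{-j(\lambda-2\delta)}\|V_\nu\|_{p,q}$.

The functions $V_\nu$ and $T_\nu$ vanish outside $\Omega$, and $\min\{1,p,q\}\ge n/\lambda$ on $\Omega$. So their norms do not change if we replace $p,q$ by $\max\{p,n/\lambda\}$ and $\max\{q,n/\lambda\}$. The new exponents satisfy the Standing Assumptions and have $r_0\ge n/\lambda$. Also $V_\nu\le c\sum_{Q\in\mathcal D_{\nu+j}}t_Qw_{\nu,Q}$ for any fixed $R$. Applying (a) to the new exponents, with $r=n/(\lambda+\delta)$ and $R=\lambda+2\delta$, gives $\|V_\nu\|_{p,q}\le c\,2^{j(\lambda+\delta)}\|T_\nu\|_{p,q}$. This proves (b). ∎

*Proof of Theorem 3.5.* Decrease $\varepsilon$ so that $l\ge\alpha^++\varepsilon$ and $L>2J^++c_\alpha+2\varepsilon$, and put $R=J^++\varepsilon$. For $Q\in\mathcal D_\mu$, let $y_Q$ be a minimum point of $N$ on $\overline Q$, and set $t_Q=2^{\mu\alpha(y_Q)}|Q|^{-1/2}|s_Q|$. By Lemma A.1, $\|T_\nu\|_{p,q}\approx\|s\|_{\mathbf f}$.

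We apply Lemma A.3, with $\rho=R+c_\alpha$, to constant multiples of $\varphi_\nu$ and $|Q|^{-1/2}m_Q(\cdot+x_Q)$. If $\nu=\mu+j$ with $j\ge0$, we use the moments of $\varphi_\nu$ and take $\sigma=l$, or $\sigma=0$ when $j=0$. This gives
$$|\varphi_\nu*m_Q(x)|\le c\,2^{-jl}\,|Q|^{-1/2}(1+2^\mu|x-x_Q|)^{-\rho}.$$
If $\mu=\nu+j$ with $j\ge1$, we use (M1) and take $\sigma=\max\{0,N(y_Q)+\varepsilon\}$. This is allowed because $n+\sigma+\rho\le2J^++c_\alpha+2\varepsilon<L$, and it gives
$$|\varphi_\nu*m_Q(x)|\le c\,2^{-j(n+\sigma)}\,|Q|^{-1/2}(1+2^\nu|x-x_Q|)^{-\rho}.$$

Multiply these estimates by $2^{\nu\alpha(x)}|s_Q|$, and use Lemma A.1 at level $\min\{\mu,\nu\}$ to pass from $\alpha(x)$ to $\alpha(y_Q)$. In the first case $l-\alpha(x)\ge\varepsilon$, and in the second $n+\sigma+\alpha(y_Q)\ge J(y_Q)+\varepsilon$. Hence
$$2^{\nu\alpha}\sum_Q|s_Q|\,|\varphi_\nu*m_Q|\le c\,W_\nu, \tag{5.4}$$
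where
$$W_\nu=\sum_{j=0}^\nu2^{-j\varepsilon}\sum_{Q\in\mathcal D_{\nu-j}}t_Qw_{\nu-j,Q}+\sum_{j\ge1}2^{-j\varepsilon}\sum_{Q\in\mathcal D_{\nu+j}}2^{-jJ(y_Q)}t_Qw_{\nu,Q}.$$
To the inner sums of the first term we apply a shift of index and Lemma 5.3(a) with $j=0$. To those of the second we apply Lemma 5.3(b) with $\delta=\varepsilon/6$. Summing the $r_0$-th powers over $j$ yields $\|W_\nu\|_{p,q}\le c\|s\|_{\mathbf f}$.

It remains to check convergence. No moments of $\varphi_0$ were used. So (5.4) with $\nu=0$ holds for any $\zeta\in\mathcal S$ in place of $\varphi_0$, with $c$ multiplied by a fixed Schwartz seminorm of $\zeta$. Moreover $W_0(0)\le(1+|x|)^RW_0(x)<\infty$ for almost every $x$. Evaluating at the origin shows that $\sum s_Qm_Q$ converges absolutely in $\mathcal S'$. Now (5.4) gives $\|f\|_F\le c\|s\|_{\mathbf f}$. ∎

*Proof of Theorem 3.7.* We use the construction of [FJ1]. We may enlarge $k,l,L$ so that the asserted properties imply those of Definition 3.4. Take an even, non-negative, non-zero $\beta_0\in C_0^\infty(B(0,\frac12))$, so that $\hat\beta_0>0$ on $\{|\xi|\le2\}$. For $\nu\ge1$ put $\beta_\nu=2^{\nu n}(\Delta^{k+1}\beta_0)(2^\nu\cdot)$.

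The formula $\hat\theta_\nu=\overline{\hat\varphi_\nu}\hat\psi_\nu/\hat\beta_\nu$ defines an admissible pair, and $f=\sum_\nu\beta_\nu*\theta_\nu*f$ by (2.2). For $Q\in\mathcal D_\nu$ set
$$s_Q=C|Q|^{1/2}\sup_Q|\theta_\nu*f|,\qquad a_Q=s_Q^{-1}\,\beta_\nu*\big(\chi_Q\cdot(\theta_\nu*f)\big),$$
with $a_Q=0$ if $s_Q=0$. Then $f=\sum s_Qa_Q$. Each $a_Q$ is supported in $3Q$ and inherits the vanishing moments of $\beta_\nu$. Since $|\partial^\gamma a_Q|\le cC^{-1}2^{\nu|\gamma|}|Q|^{-1/2}$ for $|\gamma|\le l$, condition (M2) holds for large $C$. Finally, Lemma 5.2 gives $\|s\|_{\mathbf f}\le c\|f\|_F$, and Theorem 3.5 gives the reverse inequality. ∎

## Appendix A. Technical lemmas

The lemmas below are known; we include proofs for completeness. The first is a form of [DHR, Lemma 6.1]; see also [KV].

**Lemma A.1.** *For $\nu\ge0$ and $x,y\in\mathbb R^n$, we have $2^{\nu|\alpha(x)-\alpha(y)|}\le e^{c_\alpha}(1+2^\nu|x-y|)^{c_\alpha}$.*

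*Proof.* Let $d=|x-y|>0$. Raise the inequality $2^\nu\le(e+1/d)(1+2^\nu d)$ to the power $|\alpha(x)-\alpha(y)|\le c_\alpha/\log(e+1/d)\le c_\alpha$. ∎

The second is the "$r$-trick"; compare [FJ1]. The finiteness argument is Rychkov's [R].

**Lemma A.2.** *Let $0<r\le1$ and $a>0$. If $g\in\mathcal S'$ and $\hat g$ is supported in $\{|\xi|\le2^{\nu+1}\}$, then $(g^*_\nu)^r\le c\,\eta_{\nu,ar}*|g|^r$.*

*Proof.* By dilation, assume $\nu=0$. Then $g=\zeta*g$ for a fixed $\zeta\in\mathcal S$, so
$$g^*_0(x)\le c\int|g(z)|(1+|x-z|)^{-a}\,dz\le c\,g^*_0(x)^{1-r}\,\eta_{0,ar}*|g|^r(x).$$
This proves the claim if $g_0^*(x)<\infty$. As $g$ has polynomial growth, the claim therefore holds with some large $b\ge a$ in place of $a$. Consequently
$$|g(y)|^r\le c_b\,\eta_{0,ar}*|g|^r(y)\le c_b\,(1+|x-y|)^{ar}\,\eta_{0,ar}*|g|^r(x).$$
Thus $g_0^*(x)$ is finite whenever the right side of the claim is finite. ∎

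The third is the usual cancellation estimate; compare [FJ2, Appendix B].

**Lemma A.3.** *Let $\sigma,\rho,j\ge0$ and $L>n+\sigma+\rho$. Suppose that $|\partial^\gamma g|\le2^{\nu|\gamma|}\eta_{\nu,\rho}$ for $|\gamma|\le\lceil\sigma\rceil$, that $|h|\le\eta_{\nu+j,L}$, and that $\int y^\gamma h\,dy=0$ for $|\gamma|<\sigma$. Then*
$$|g*h|\le c\,2^{-j\sigma}\eta_{\nu,\rho},$$
*where $c$ depends only on $n$, $L$ and a positive lower bound for $L-n-\sigma-\rho$.*

*Proof.* By dilation, assume $\nu=0$. Let $P_x$ be the Taylor polynomial of $y\mapsto g(x-y)$ at $0$ of degree $\lceil\sigma\rceil-1$, with $P_x=0$ if $\sigma=0$. Then
$$|g(x-y)-P_x(y)|\le c\,|y|^\sigma(1+|y|)^\rho\,\eta_{0,\rho}(x).$$
For $|y|\le1$ this is Taylor's theorem, and for $|y|>1$ each term satisfies the bound separately. Since $\int P_xh=0$, it remains to note that
$$\int|y|^\sigma(1+|y|)^\rho\,\eta_{j,L}(y)\,dy\le2^{-j\sigma}\int(1+|z|)^{\sigma+\rho-L}\,dz.\qquad∎$$
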